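\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\GK}{\mathcal{GK}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Obstructions to canonical deformations]{Obstructions to canonical deformations of generalized K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every compact generalized K\"ahler six-manifold, with no cohomological hypothesis, each closed $(1,1)$-form is the velocity of a canonical deformation in the sense of Gibson--Streets, and each exact $(1,1)$-form is the velocity of an exact one. This yields a local parametrization of the generalized K\"ahler cone. We then construct complete noncompact generalized K\"ahler manifolds on which canonical deformations are obstructed, and others whose generalized K\"ahler cone retracts onto a circle. Thus the contractibility conjecture of Apostolov--Fu--Streets--Ustinovskiy is false unless compactness is assumed.
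\end{abstract}


\maketitle

\section{Introduction}

On a compact complex manifold the K\"ahler forms make up an open convex subset of the closed real $(1,1)$-forms. Every such form is therefore tangent to a path of K\"ahler metrics through a given one, and the space of K\"ahler metrics is contractible. In this paper we ask to what extent these two facts survive in generalized K\"ahler geometry, where the corresponding space is cut out by a nonlinear equation.

A generalized K\"ahler structure can be given either as bihermitian data $(g,b,I,J)$ \cite{GHR}, or as a commuting pair $(\JJ_1,\JJ_2)$ of generalized complex structures \cite{GuaGK}. Gibson and Streets \cite{GS} call a path of such structures a \emph{canonical deformation} if
\begin{equation} \label{f:canonical}
\tfrac{\del}{\del t} \JJ_i = [\JJ_i, e^{K_t}\JJ_i], \qquad i = 1,2,
\end{equation}
for some real two-forms $K_t$, and call it \emph{exact} if every $K_t$ is exact. We refer to $K_0$ as the \emph{velocity}. The structures reached by canonical deformations form the \emph{generalized K\"ahler cone} $\GK(\JJ_1,\JJ_2)$, which we give the $C^\infty$ topology. Those reached by exact deformations form the \emph{generalized K\"ahler class}. The main theorem of \cite{GS} says that a solution of (\ref{f:canonical}) stays generalized K\"ahler exactly when each $K_t$ is closed and of type $(1,1)$ for $J_t$, and the metric stays positive. This is a test for a path which is already given. Since $J_t$ moves, it does not tell us whether a closed $(1,1)$-form is the velocity of any path at all.

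Extending work of Goto \cite{Goto} and Hitchin \cite{HitDef}, Gualtieri \cite[\S 7]{GuaHam} constructed such a path when $M$ is compact and the natural map
\begin{equation} \label{f:surj}
H^2(M,\R) \longrightarrow H^{0,2}(M,J)
\end{equation}
is surjective. This covers compact surfaces, and the case where $(M,J)$ admits a K\"ahler metric. By the recent solution of the Streets--Tian conjecture \cite{Three, STC}, it also covers the case where $J$ is tamed by a symplectic form. For general torsion, (\ref{f:surj}) need not be onto, as a product of two Hopf surfaces shows. Moreover, surjectivity does not by itself say that an exact form is tangent to the generalized K\"ahler class. Our first result settles both questions, without hypotheses, in real dimension six. In the statement, $Z^{1,1}$ denotes the space of smooth closed real $(1,1)$-forms for $J$. We label each point of the cone by the closed form $F = \int K_t\, dt$, which does not depend on the path (cf.\ Lemma \ref{l:integrate}).

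\begin{thm} \label{t:main}
Let $(M^6,\JJ_1,\JJ_2)$ be a compact connected generalized K\"ahler manifold, of any type and with any torsion. The following hold:
\begin{enumerate}
\item A real two-form is the velocity of a canonical deformation if and only if it lies in $Z^{1,1}$.
\item It is the velocity of an exact canonical deformation if and only if it lies in $Z^{1,1}$ and is exact.
\item There is a smooth map $K \mapsto F(K)$, tangent to the inclusion at $0$, which takes a neighborhood of $0$ in $Z^{1,1}$ homeomorphically onto a neighborhood of $(\JJ_1,\JJ_2)$ in $\GK(\JJ_1,\JJ_2)$.
\item There is a real algebraic set $\mathcal Q \subset H^2(M,\R)$, smooth at $0$, such that near $0$ the map $K \mapsto [F(K)]$ is a submersion to $\mathcal Q$.
\end{enumerate}
\end{thm}

We do not prove that (\ref{f:surj}) is onto. Instead we show that the obstruction always pairs trivially with the dual of its cokernel. The mechanism is that contraction with the holomorphic Poisson tensor of $J$ is a leading term of the operator by which the \emph{other} complex structure $I$ acts on twisted cohomology (cf.\ Proposition \ref{p:key}).

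The theorem of \cite{GS} holds on an arbitrary smooth manifold, and one would like to have existence in the same generality. On the global side, Apostolov, Fu, Streets and Ustinovskiy conjectured in the introduction of \cite{AFSU} that the generalized K\"ahler cone over any holomorphic Poisson manifold is contractible. They confirmed this when the Poisson tensor vanishes and for K\"ahler Calabi--Yau structures (cf.\ also \cite[Corollary 1.4]{Streets}). We show that in this generality both expectations fail.

\begin{thm} \label{t:examples}
The following hold:
\begin{enumerate}
\item There is a complete flat generalized K\"ahler structure on $T^4 \times \R^2$ with a form $K \in Z^{1,1}$ which is not the velocity of any canonical deformation.
\item There is a complete generalized K\"ahler structure on $T^4 \times \R^4$ whose generalized K\"ahler cone retracts onto a circle. In particular the cone has infinite fundamental group, and is not contractible.
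\end{enumerate}
\end{thm}

Item (1) shows that compactness cannot be dropped from Theorem \ref{t:main}. Neither example depends on behavior at infinity, since both phenomena are detected by periods over compact tori in an arbitrarily small neighborhood of a single torus. We stress what is left open. The conjecture of \cite{AFSU} is stated without a compactness assumption, but its motivating case is the compact one, which we do not decide. Nor do we know whether Theorem \ref{t:main} holds for compact manifolds of real dimension eight or more.

\section{The equation of the generalized K\"ahler cone} \label{s:equation}

\subsection{Background}

We use the conventions of \cite{GS}. A two-form $B$ acts on $T \oplus T^*$ by $e^B(X+\xi) = X + \xi + i_X B$, and the two descriptions of a generalized K\"ahler structure on $M^{2n}$ are related by
\begin{equation} \label{f:Gmap}
\JJ_{1/2} = \tfrac12\, e^b \begin{pmatrix} I \pm J & -(\omega_I^{-1} \mp \omega_J^{-1}) \\ \omega_I \mp \omega_J & -(I^* \pm J^*) \end{pmatrix} e^{-b}.
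\end{equation}
Let $L_i$ be the $\ii$-eigenbundle of $\JJ_i$. The bundles $L_1 \cap L_2$ and $L_1 \cap \ol{L}_2$ project isomorphically onto $T^{1,0}_I$ and $T^{1,0}_J$. Conversely, two generalized complex structures commute as soon as both of these intersections have rank $n$. For a commuting pair the symmetric form $\langle -\JJ_1\JJ_2 \cdot,\cdot\rangle$ is nondegenerate, so its positivity persists in any connected family of commuting pairs.

The bivector $\sigma = \frac12 [I,J]g^{-1}$ has type $(2,0)+(0,2)$ for $J$, and its $(2,0)$ part is a holomorphic Poisson tensor \cite{HitPoisson}. We need Gualtieri's description of it \cite[\S 4]{GuaHam}: for a nonzero constant multiple $\pi$ of $\sigma^{2,0}_J$,
\begin{equation} \label{f:D}
\begin{split}
D :=&\ \left\{ X + \tfrac{1}{2\ii}(\xi - \eta) \ \middle|\ X + \xi \in \ol{L}_1,\ X + \eta \in L_2 \right\}\\
=&\ T^{0,1}_J \oplus \{ \pi \zeta + \zeta \mid \zeta \in \Lambda^{1,0}_J \}.
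\end{split}
\end{equation}

Sections of $T \oplus T^*$ act on forms by $(X+\xi)\cdot\phi = i_X\phi + \xi \wedge \phi$, and we write $\phi_k$ for the degree $k$ part of $\phi$. A maximal isotropic subspace $L$ is the annihilator of a pure spinor $\phi$, and $e^B L$ is then the annihilator of $e^{-B} \wedge \phi$. The nonzero part of $\phi$ of highest degree is decomposable, with kernel $L \cap T_\C$.

\subsection{Integration of canonical deformations}

The next lemma identifies canonical deformations with the gauge transformations used in \cite{GuaHam}. We include the short proof.

\begin{lemma} \label{l:integrate}
A path of generalized K\"ahler structures starting at $(\JJ_1,\JJ_2)$ satisfies (\ref{f:canonical}) if and only if
\[
L_i^t = e^{-\ii F_t} L_i, \qquad F_t = \int_0^t K_s\, ds.
\]
The form $F_t$ is closed, and is determined continuously by $(\JJ_1^t,\JJ_2^t)$.
\end{lemma}

\begin{proof}
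Regard $K$ as the endomorphism $X + \xi \mapsto i_XK$, so that $[\JJ,e^K\JJ] = \JJ K \JJ + K$. For $v \in L_i$ put $v_t = e^{-\ii F_t}v$ and $w_t = (\JJ_i^t - \ii)v_t$. Then
\[
\dot w_t = \big(\dot{\JJ}_i - \JJ_i K \JJ_i - K\big) v_t + \JJ_i K w_t, \qquad w_0 = 0.
\]
Thus (\ref{f:canonical}) forces $w_t \equiv 0$. Conversely, if $w_t \equiv 0$ for all $v$, then (\ref{f:canonical}) holds on $L_i^t$, and by conjugation it holds everywhere. Each $K_t$ is closed by \cite[Theorem 1.1]{GS}. Lastly, $L_1^t \cap L_2^t = e^{-\ii F_t}(L_1 \cap L_2)$ determines $i_XF_t$ for all $X \in T^{1,0}_I$, and $F_t$ is real.
\end{proof}

Call a closed real two-form $F$ \emph{admissible} if $(e^{-\ii F}L_1, e^{-\ii F}L_2)$ is generalized K\"ahler. The cone consists of the admissible forms which are joined to $0$ by a smooth path of admissible forms.

\subsection{Compatibility condition}

From here until the end of \S\ref{s:proof} we take $n = 3$, and types refer to $J$ unless stated otherwise. Let $\iota$ denote contraction with $\pm\pi$, with the sign chosen so that $\Omega - \iota\Omega$ is a pure spinor for $D$ whenever $\Omega$ is a nonzero $(3,0)$-form. The operator $\iota$ commutes with $\delb$. The Jacobi identity reads $[\iota,[\iota,\del]] = 0$, and $\iota^2 = 0$ for dimensional reasons, so
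\begin{equation} \label{f:jacobi}
\iota \del \iota = 0.
\end{equation}
We will also use that $\iota\phi \wedge \psi = \phi \wedge \iota\psi$ whenever the holomorphic degrees of $\phi$ and $\psi$ add up to five. For a two-form $F$ set
\[
E(F) = F^{0,2} + \tfrac12\, \iota (F^2)^{2,2} \in \Lambda^{0,2}, \qquad R(F) = \tfrac12 (F^2)^{1,3} + \tfrac16\, \iota (F^3) \in \Lambda^{1,3}.
\]

\begin{lemma} \label{l:MC}
Every admissible form satisfies $E(F) = 0$. Conversely, if $M$ is compact, then a closed real form $F$ which is small in $C^0$ and satisfies $E(F) = 0$ is admissible.
\end{lemma}

\begin{proof}
Replacing $L_i$ by $L_i^F = e^{-\ii F}L_i$ preserves integrability and the rank of $L_1 \cap L_2$, and it replaces $D$ by $e^F D$. Projection to $T_\C$ identifies $\ol{L_1^F} \cap L_2^F$ with $e^FD \cap T_\C$. A pure spinor for $e^FD$ is $\phi = e^{-F} \wedge (\Omega - \iota\Omega)$, and
\[
\phi_3^{3,0} = (1 + \iota F)\,\Omega, \qquad \phi_5 = -F \wedge \Omega - \tfrac12 F^2 \wedge \iota\Omega, \qquad \phi_5^{3,2} = -E(F) \wedge \Omega.
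\]
If $F$ is admissible, then $e^FD \cap T_\C$ has rank three, so $\phi_5 = 0$ and $E(F) = 0$.

Now suppose that $F$ is small and $E(F) = 0$. If $\phi_5 \neq 0$ at some point, then it has type $(2,3)$ there, and its kernel is spanned by a nonzero vector $Y \in T^{1,0}$. Since $Y \in e^FD$ we have $i_Y\phi_3 = 0$, which contradicts $\phi_3^{3,0} \neq 0$. Hence $\phi$ has top degree three, and $\ol{L_1^F} \cap L_2^F$ has rank three. The remaining conditions, namely $L_i^F \cap \ol{L_i^F} = 0$ and positivity, are open in $C^0$.
\end{proof}

\begin{lemma} \label{l:bianchi}
Let $F$ be a closed two-form with $1 + \iota F$ nowhere zero. Then
\begin{equation} \label{f:bianchi}
\delb E(F) = -\iota\del R(F), \qquad R(F) = \frac{F^{1,1} + \iota(F^{2,0} \wedge F^{1,1})}{1 + \iota F} \wedge E(F).
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ is closed, $\delb F^{0,2} = 0$ and $\delb (F^2)^{2,2} = -\del (F^2)^{1,3}$. Together with (\ref{f:jacobi}) this gives the first identity.

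The second identity is pointwise. Write $A,B,C$ for the components of $F$ of types $(2,0)$, $(1,1)$, $(0,2)$, and put $s = \iota F$. A bivector in three dimensions is decomposable, so $\iota = i_w i_v$ for some $v,w \in T^{1,0}$. Then
\[
\iota (B^2) = 2\, i_wB \wedge i_vB, \qquad \iota (B^3) = 3 B \wedge \iota (B^2),
\]
and
\[
m := \iota(A \wedge B) - sB = i_wA \wedge i_vB - i_vA \wedge i_wB.
\]
In particular $m \wedge \iota (B^2) = 0$. Using $F^3 = B^3 + 6 A \wedge B \wedge C$ we find
\[
E = (1+s)C + \tfrac12 \iota (B^2), \qquad R = B \wedge E + m \wedge C.
\]
As $m \wedge E = (1+s)\, m \wedge C$, the claim follows.
\end{proof}

\section{Hodge theory of the obstruction} \label{s:hodge}

\subsection{Background}

Let $M^6$ be compact and connected. Conjugating by $e^{-b}$ changes the background three-form and does not affect (\ref{f:canonical}), so we assume that $b = 0$. Let $d_H = d + H \wedge$ be the twisted differential from which the Courant bracket is derived.

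The endomorphism $\frac12(\JJ_1 + \JJ_2)$ acts as $I$ on the graph of $g$, and as zero on the graph of $-g$. Likewise $\frac12(\JJ_1 - \JJ_2)$ acts as $J$ on the graph of $-g$, and as zero on the graph of $g$. Their actions in the spin representation, multiplied by $\pm\ii$, are commuting operators $h_I$ and $h_J$ on forms. We obtain a splitting
\[
\Lambda^\bullet T^*_\C = \bigoplus_{0 \le j,k \le 3} U^{j,k}, \qquad h_I = j - \tfrac32, \quad h_J = k - \tfrac32 \quad \text{on } U^{j,k}.
\]
We fix the signs so that $X + gX$ lowers $j$ for $X \in T_I^{0,1}$, and $X - gX$ lowers $k$ for $X \in T^{0,1}_J$. This is the decomposition of \cite{GuaHodge} with its indices rotated, and it has the following algebraic properties (cf.\ also \cite[\S 1]{Cav}).
\begin{enumerate}
\item[(a)] One has $\ol{U^{j,k}} = U^{3-j,3-k}$. The parity of the forms in $U^{j,k}$ is that of $j+k$, up to a fixed shift.
\item[(b)] For suitable signs, $U^{0,\bullet} = e^{\pm\ii\omega_I} \wedge \Lambda_I^{\bullet,0}$ and $U^{\bullet,0} = e^{\pm\ii\omega_J} \wedge \Lambda_J^{\bullet,0}$.
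\item[(c)] Wedging with a $(1,0)$-form for $J$ changes $k$ by $0$ or $-1$, and wedging with a $(0,1)$-form changes $k$ by $0$ or $1$. The same holds for $I$ and $j$. This follows from $2gX = (X + gX) - (X - gX)$.
\item[(d)] Let $Q(\phi,\psi) = \int_M \phi \wedge \psi^{\top}$ be the Mukai pairing, where $\top$ reverses the order of wedge products. It descends to $d_H$-cohomology, and $h_I,h_J$ are skew for it. On even forms in $U^{\bullet,k}$, the number $Q(\phi,\ol\phi)$ is a nonzero constant times $\|\phi\|^2_{L^2}$.
\end{enumerate}

We use two theorems from the literature.

\begin{thm}[{\cite[\S 4]{GuaHodge}}] \label{t:hodge}
The operator $d_H$ is a sum of four operators, of bidegrees $(\pm1,0)$ and $(0,\pm1)$. The Laplacian of each equals one quarter of the Laplacian of $d_H$. In particular, harmonic projection preserves each $U^{j,k}$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.3]{Three}, \cite{STC}}] \label{t:tamed}
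A compact complex threefold which is tamed by a symplectic form admits a K\"ahler metric.
\end{thm}

By Theorem \ref{t:hodge}, the operators $h_I$ and $h_J$ act on $d_H$-cohomology through harmonic representatives. Note also that the degree zero part of a $d_H$-closed form is a constant which depends only on its class.

\subsection{Degree zero parts}

\begin{lemma} \label{l:tamed}
Suppose that some $d_H$-closed form in $U^{0,\bullet}$ or $U^{3,\bullet}$ has nonzero degree zero part. Then:
\begin{enumerate}
\item $(M,I)$ admits a K\"ahler metric.
\item If $a$ is the $d_H$-harmonic representative of a closed four-form, then $(h_I a)_0 = 0$.
\end{enumerate}
The same statements hold for $J$, with $U^{\bullet,0}$ and $U^{\bullet,3}$.
\end{lemma}

\begin{proof}
After conjugating, scaling and taking the even part, (b) shows that the given form is $e^\zeta$, where $\zeta$ is the sum of $\pm\ii\omega_I$ and a $(2,0)$-form for $I$. Closedness means that $d\zeta = -H$, which is real. Thus $\pm\Img\zeta$ is a closed form taming $I$, and (1) follows from Theorem \ref{t:tamed}.

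By the Hodge decomposition of $(M,I)$, we may add a holomorphic two-form to $\zeta$ so that $\Img\zeta$ is cohomologous to a closed real form $\kappa$ of type $(1,1)$ for $I$. The form $\Img \zeta$ is still symplectic, so $\int_M\kappa^3 \neq 0$. Let $\tau = e^{\Rea\zeta}$, which is real and $d_H$-closed, and consider the twisted classes
\begin{align*}
u_0 &= [e^\zeta] = \big[\tau\big(1 + \ii\kappa - \tfrac12\kappa^2 - \tfrac{\ii}{6}\kappa^3\big)\big],\\
u_1 &= \big[e^\zeta\big(1 - \tfrac{2\ii}{3}\kappa\big)\big] = \big[e^{\ol\zeta}\big(1 + \tfrac{4\ii}{3}\kappa - \tfrac23\kappa^2\big)\big] = \big[\tau\big(1 + \tfrac{\ii}{3}\kappa + \tfrac16\kappa^2 + \tfrac{\ii}{6}\kappa^3\big)\big].
\end{align*}
The class $u_0$ has $j = 0$. By (c), the first representative of $u_1$ has $j \le 1$ and the second has $j \ge 1$, so the class $u_1$ has $j = 1$. Therefore $h_I(3u_1 - u_0) = -\frac32(u_1 - u_0)$. Now $h_I$ anticommutes with conjugation, and
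\[
\Img(3u_1 - u_0) = \tfrac23[\kappa^3], \qquad \Rea(u_1 - u_0) = \tfrac23[\tau\kappa^2].
\]
Hence $h_I[\kappa^3]$ is a multiple of $[\tau\kappa^2]$. Suppose $a$ represents the four-form $\alpha$. Then $(h_Ia)_0\int_M\kappa^3 = \pm Q(h_Ia,\kappa^3)$ is a multiple of $Q(\alpha,\tau\kappa^2)$, which vanishes for degree reasons.
\end{proof}

\subsection{Contraction with the Poisson tensor}

By Serre duality, the dual of the cokernel of (\ref{f:surj}) is represented by closed $(3,1)$-forms with exact real part. The next proposition is the main step.

\begin{prop} \label{p:key}
Let $\alpha$ be a closed $(3,1)$-form on a compact connected generalized K\"ahler six-manifold.
\begin{enumerate}
\item There is a $(2,0)$-form $\beta$ such that $\Theta = \iota\alpha + \beta$ is closed. For any such $\beta$, the function $\iota\beta$ is constant.
\item If $\Rea\alpha$ is exact, then $\beta$ can be chosen so that $\Theta$ is exact and $\iota\beta = 0$.
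\end{enumerate}
\end{prop}

\begin{proof}
If $\Theta$ is closed, then $\delb\iota\beta = -\iota\del\iota\alpha = 0$ by (\ref{f:jacobi}), so $\iota\beta$ is constant.

Suppose first that $(M,J)$ admits a K\"ahler metric. By the $\del\delb$-lemma, $\del\iota\alpha = \del\delb\xi$ for some $(1,0)$-form $\xi$, and $\beta = \del\xi$ proves (1). If $\Rea\alpha$ is exact, then the Hodge decomposition gives $\alpha = \delb\gamma$ for some $(3,0)$-form $\gamma$. Then $\Theta = d\iota\gamma$ proves (2), again by (\ref{f:jacobi}).

We may therefore assume that $(M,J)$ admits no K\"ahler metric. By Lemma \ref{l:tamed},
\begin{equation} \label{f:nozero}
\text{every $d_H$-closed form in $U^{\bullet,0}$ has vanishing degree zero part.}
\end{equation}
Write $\phi^{(k)}$ for the component of a form $\phi$ in $U^{\bullet,k}$. The form $\alpha$ is $d_H$-closed for degree reasons. By (b) we have $\Lambda^{3,0} \subset U^{\bullet,0}$, so (c) gives $\alpha = \alpha^{(0)} + \alpha^{(1)}$. Let $a = a^{(0)} + a^{(1)}$ be the harmonic part of $\alpha$.

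\emph{Step 1: There is an odd form $\psi$ in $U^{\bullet,0}$ with $\alpha = a + d_H\psi$.} Let $\delta$ be the component of $d_H$ of bidegree $(0,1)$. The form $(\alpha - a)^{(1)}$ is $\delta$-closed and has no harmonic part. By Theorem \ref{t:hodge} it equals $\delta\psi$ for some odd $\psi$ in $U^{\bullet,0}$. The form $\alpha - a - d_H\psi$ is then $d_H$-exact and lies in $U^{\bullet,0}$. It is killed by both $\delta$ and $\delta^*$, so it is harmonic, and hence zero.

\emph{Step 2: One has $(h_Ia)_0 = 0$.} If the hypothesis of Lemma \ref{l:tamed} holds for $I$, this is item (2) of that lemma. Suppose it does not. By (\ref{f:nozero}), both $a^{(0)}$ and $h_Ia^{(0)}$ have vanishing degree zero part. Since $a_0 = \alpha_0 = 0$, the same is true of $a^{(1)}$. By (a), the even form $a^{(1)}$ is a sum of two harmonic components, with either $j \in \{0,2\}$ or $j \in \{1,3\}$. The component with $j \in \{0,3\}$ has vanishing degree zero part by assumption. So therefore does the other, and the claim follows.

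\emph{Step 3: Construction of $\Theta$.} The operators $h_I$ and $h_J$ have components of form degree $-2$, $0$ and $2$. By (\ref{f:Gmap}), the degree $-2$ component of $h_I$ is contraction with a nonzero multiple of $Ig^{-1}$. The part of this bivector of type $(2,0)+(0,2)$ is $\frac12(I + JIJ)g^{-1} = J\sigma$. Hence there is a constant $\lambda \neq 0$ such that the degree $-2$ component of $S = \lambda h_I$ is
\[
\Lambda = \iota + \Lambda' + \Lambda'',
\]
where $\Lambda'$ and $\Lambda''$ are contractions with bivectors of types $(1,1)$ and $(0,2)$. The operator $S$ commutes with the components of $d_H$ of bidegree $(0,\pm1)$, so $\chi = [d_H,S]\psi$ lies in $U^{\bullet,0}$. By Step 1,
\[
\Phi := Sa + d_HS\psi = S\alpha + \chi.
\]
The first expression shows that $\Phi$ is $d_H$-closed, and Step 2 shows that $\Phi_0 = 0$. Thus $\Theta := \Phi_2$ is closed. The second expression gives $\chi_0 = 0$, so $\chi_2$ has type $(2,0)$ by (b). Therefore $\Theta = \iota\alpha + \beta$, where $\beta = \Lambda'\alpha + \chi_2$ has type $(2,0)$. This proves (1).

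\emph{Step 4: If $\Rea\alpha$ is exact, then $a = 0$.} Write $\alpha + \ol\alpha = d\gamma$ with $\gamma$ a three-form. Then $a + \ol a$ is $d_H$-cohomologous to the six-form $v = -H \wedge \gamma$. Since $Q$ pairs $U^{\bullet,0}$ only with $U^{\bullet,3}$, we obtain from (\ref{f:nozero}) that
\[
Q\big(a^{(0)},\ol{a^{(0)}}\big) = Q\big(a^{(0)}, a + \ol a\big) = Q\big(a^{(0)},v\big) = 0.
\]
Hence $a^{(0)} = 0$ by (d). It follows that $Q(a^{(1)},\ol{a^{(1)}}) = Q(\alpha,\ol\alpha)$, which vanishes for degree reasons. So $a^{(1)} = 0$ as well.

\emph{Step 5: Proof of (2).} Since $a = 0$, the form $\Theta = d(S\psi)_1$ is exact. The operator $[S,[S,d_H]]$ is $\lambda^2$ times the sum of the components of $d_H$ of bidegree $(\pm1,0)$. Applying it to $\psi$, and using $d_H\psi = \alpha$, we get
\[
S^2\alpha - 2S\Phi + d_HS^2\psi = \lambda^2\alpha^{(0)}.
\]
The form $\alpha^{(0)}$ is a linear combination of $\alpha$ and $h_J\alpha$, so it has no degree zero part. Taking degree zero parts therefore yields
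\[
0 = \Lambda^2\alpha - 2\Lambda\Theta = 2\Lambda'\iota\alpha - 2(\Lambda'\iota\alpha + \iota\beta) = -2\iota\beta,
\]
as required.
\end{proof}

Given $\alpha$, $\beta$ and $\Theta$ as in Proposition \ref{p:key}, define a polynomial on $H^2(M,\R)$ by
\begin{equation} \label{f:P}
P_\alpha(c) = \Rea\int_M \Big( \alpha \wedge c + \tfrac12\,\Theta \wedge c^2 + \tfrac16\,(\iota\beta)\, c^3 \Big).
\end{equation}
When $\Rea\alpha$ is exact we choose $\beta$ as in item (2), and then $P_\alpha \equiv 0$.

\begin{lemma} \label{l:pairing}
For every closed real two-form $F$,
\[
\Rea\int_M \alpha \wedge E(F) = P_\alpha([F]) - \Rea\int_M \beta \wedge R(F).
\]
\end{lemma}

\begin{proof}
Moving $\iota$ across the wedge product, we have
\[
\int_M\alpha \wedge E(F) = \int_M\alpha \wedge F + \tfrac12\int_M(\Theta - \beta) \wedge F^2, \qquad \tfrac12\int_M\beta \wedge F^2 = \int_M\beta \wedge R(F) - \tfrac16\int_M(\iota\beta)F^3.
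\]
Combining these and taking real parts gives the result.
\end{proof}

\section{Existence of canonical deformations} \label{s:proof}

We now follow Kuranishi's method. We first solve a projection of the equation $E(F) = 0$, and then use \S\ref{s:hodge} to show that the rest of the equation holds automatically.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Z$ be the space of closed real two-forms. Let $\HH$ be the space of $\delb$-harmonic $(0,2)$-forms, with harmonic projection $\mathbf H$ and Green's operator $G$. Let $\HH_1 \subset \HH$ be the real subspace corresponding to the image of (\ref{f:surj}), and let $\mathbf H_1$ be the real orthogonal projection onto it. For a $(0,1)$-form $\gamma$ we have $(d(\gamma + \ol\gamma))^{0,2} = \delb\gamma$, so there is a real linear map $T_1 : \HH_1 \to Z$ with $(T_1\phi)^{0,2} = \phi$. For a $(0,2)$-form $\phi$ set
\[
T\phi = 2\Rea\big(d\,\delb^*G\phi\big) + T_1\mathbf H_1\phi \in Z, \qquad \Pi\phi = (T\phi)^{0,2} = \delb\,\delb^*G\phi + \mathbf H_1\phi.
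\]
These are operators of order zero, and $\Pi F^{0,2} = F^{0,2}$ for $F \in Z$. Define
\[
\mathcal K : Z \to Z, \qquad \mathcal K(F) = F + \tfrac12\, T\iota(F^2)^{2,2}.
\]
Then
\begin{equation} \label{f:KE}
\mathcal K(F)^{0,2} = \Pi E(F).
\end{equation}

Fix the Sobolev norm $\|\cdot\|_s$ with $s = 4$, so that $H^s$ is an algebra embedded in $C^0$. By the inverse function theorem, $\mathcal K$ has a smooth inverse $K \mapsto F(K)$ near $0$ in the $H^s$ completion of $Z$, and $F(K) = K + O(\|K\|_s^2)$. This inverse preserves smoothness, by the following standard argument. Let $\varphi_\theta$, $\theta \in \R^m$, be the composition of the flows of $m$ vector fields which span $TM$. The form $\varphi_\theta^*F(K)$ solves the equation obtained by conjugating $\mathcal K$ with $\varphi_\theta^*$, with right hand side $\varphi_\theta^*K$. Iterated commutators of an order zero pseudodifferential operator with Lie derivatives again have order zero. So for smooth $K$ this equation depends smoothly on $(\theta,K)$ as an equation in $H^s$, and so does its solution. Differentiating in $\theta$ shows that $F(K)$ is smooth, and that it depends smoothly on $K$ in the $C^\infty$ topology.

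By Serre duality, choose closed $(3,1)$-forms $\alpha_1,\dots,\alpha_N$ such that the functionals $\Rea\int_M\alpha_j \wedge \cdot$ form a basis of the real dual of $\HH$, with the first $l$ of them spanning the annihilator of $\HH_1$. For $j \le l$, the form $\Rea\alpha_j$ pairs trivially with $H^2(M,\R)$. It is therefore exact, and $P_{\alpha_j} \equiv 0$.

We claim that if $F \in Z$ is small in $H^s$ and $\Pi E(F) = 0$, then $E = E(F)$ vanishes. Indeed, in this case $E = \delb^*G\delb E + \mathbf H E$, with $\mathbf HE$ orthogonal to $\HH_1$. Hence
\[
\|E\|_s \le C\|\delb E\|_{s-1} + C\sum_{j \le l}\Big|\Rea\int_M\alpha_j \wedge E\Big|.
\]
By the first identity of Lemma \ref{l:bianchi} and by Lemma \ref{l:pairing}, the right hand side is at most $C\|R(F)\|_s$. By the second identity of Lemma \ref{l:bianchi}, this is at most $C\|F\|_s\|E\|_s$. For small $F$ we conclude that $E = 0$.

Combining the claim with (\ref{f:KE}) and Lemma \ref{l:MC}, we see that a small form $F \in Z$ is admissible if and only if $\mathcal K(F) \in Z^{1,1}$. For small $K \in Z^{1,1}$, the admissible path $F(tK)$ joins $F(K)$ to $0$. Together with Lemma \ref{l:integrate} this proves (3). For arbitrary $K \in Z^{1,1}$, the same path is defined for small $t$ and has velocity $K$. This proves sufficiency in (1). Necessity in (1) and (2) is \cite[Theorem 1.1]{GS}.

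Next set
\[
\mathcal Q = \{ c \in H^2(M,\R) \mid P_{\alpha_j}(c) = 0 \text{ for } l < j \le N \}.
\]
The linear parts of these polynomials are independent, and their common kernel is the kernel of (\ref{f:surj}). This kernel is exactly the set of classes of forms in $Z^{1,1}$. So $\mathcal Q$ is smooth at $0$, with this tangent space. For small admissible $F$ we have $E(F) = 0$ and $R(F) = 0$, so $[F] \in \mathcal Q$ by Lemma \ref{l:pairing}. The derivative of $K \mapsto [F(K)]$ at $0$ is $K \mapsto [K]$, which maps $Z^{1,1}$ onto $T_0\mathcal Q$. This proves (4).

Finally let $K \in Z^{1,1}$ be exact, and choose a finite dimensional subspace $W \subset Z^{1,1}$ which maps isomorphically onto $T_0\mathcal Q$. By (4) and the implicit function theorem, there is a smooth path $k_t \in W$ with $k_0 = 0$ and $[F(tK + k_t)] = 0$ for small $t$. Differentiating gives $\dot k_0 = 0$. Thus $F(tK + k_t)$ is an exact canonical deformation with velocity $K$, which proves (2).
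\end{proof}

\section{Examples} \label{s:examples}

\subsection{An obstructed direction}

\begin{ex} \label{e:flat}
Give $M = T^4 \times \C$ its standard flat K\"ahler structure $(g,J)$, with complex coordinates $z_1,z_2$ on $T^4$ and $w$ on $\C$. Let $I$ equal $J$ on the $z_2$-plane. On the $(z_1,w)$-space, let $I$ be a constant orthogonal complex structure anticommuting with $J$. This is a complete generalized K\"ahler structure, and $\pi$ is a nonzero constant multiple of $\del_{z_1} \wedge \del_w$. The form
\[
K = \ii\, dz_1 \wedge d\ol z_1 + w\, dw \wedge d\ol z_2 + \ol w\, d\ol w \wedge dz_2
\]
lies in $Z^{1,1}$, and $\iota (K^2) = c\, w\, d\ol z_1 \wedge d\ol z_2$ for a constant $c \neq 0$.

Suppose that $K$ is the velocity of a canonical deformation $F_t$. By Lemma \ref{l:MC} we have $E(F_t) = 0$. Differentiating twice at $t = 0$ shows that the closed form $\ddot F_0$ has $(0,2)$ part $-\iota (K^2)$. Therefore
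\[
\int_{T^4 \times \{w\}} \ddot F_0 \wedge dz_1 \wedge dz_2
\]
is a nonzero multiple of $w$. By Stokes' theorem it is independent of $w$, a contradiction.
\end{ex}

\subsection{A cone which is not contractible}

We let a linear generalized K\"ahler structure on $T^4$ vary over a product of two half-planes, with $\JJ_1$ depending on the first factor and $\JJ_2$ on the second. The periods of an admissible form must then satisfy a quadratic equation on every fiber at once, and these equations will cut out a circle. The description of the fiber structures by a pair of complex two-forms is Hitchin's \cite{HitPoisson}.

The wedge product defines a bilinear form of signature $(3,3)$ on the constant real two-forms on $T^4$, which we identify with $H^2(T^4,\R)$. Choose a basis $e_1,e_2,f_1,f_2,\nu,\nu'$ whose only nonzero products are
\[
e_i \cdot e_i = 1, \qquad f_i \cdot f_i = -1, \qquad \nu \cdot \nu' = 1.
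\]
Let $V$ be the span of $f_1,f_2$, with the norm $|p|^2 = -p \cdot p$. Take $r \ge 0$, a point $p \in V$ with $|p| = r$, and points $z,w$ of the half-plane $\mathbb H_r = \{\Img > 2r\} \subset \C$. Set
\begin{align*}
\Omega_1 &= z e_1 - \big(\tfrac12z^2 + 2r^2\big)\nu + \nu' + \ii\,(p + rf_1),\\
\Omega_2 &= w e_2 + \tfrac12w^2\nu + \ii\,(p - rf_1).
\end{align*}

\begin{lemma} \label{l:fiber}
After possibly replacing $e_2$ by $-e_2$, the pure spinors $e^{\Omega_1}$ and $e^{\Omega_2}$ define a linear generalized K\"ahler structure on $T^4$ for all $r,p,z,w$ as above.
\end{lemma}

\begin{proof}
We have
\[
(\Img\Omega_1)^2 = (\Img z)^2 - |p + rf_1|^2 > 0, \qquad (\Img\Omega_2)^2 = (\Img w)^2 - |p - rf_1|^2 > 0,
\]
so both spinors define generalized complex structures. The forms
\begin{equation} \label{f:differences}
\begin{split}
\Omega_1 - \Omega_2 &= ze_1 - we_2 - \tfrac12(z^2 + w^2 + 4r^2)\nu + \nu' + 2\ii\, rf_1,\\
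\Omega_1 - \ol\Omega_2 &= ze_1 - \ol we_2 - \tfrac12(z^2 + \ol w^2 + 4r^2)\nu + \nu' + 2\ii\, p
\end{split}
\end{equation}
are nonzero and have square zero, so their kernels are two-dimensional. These kernels are the projections of $L_1 \cap L_2$ and $L_1 \cap \ol L_2$. Hence the two structures commute.

The parameter set is connected, so it suffices to check positivity at $r = 0$, $z = w = \ii$. There, after adding the real form $\frac12\nu$ to both, our two forms are $\nu + \nu' + \ii e_1$ and $\ii e_2$. The forms $e_1$, $e_2$, $\nu + \nu'$ span a positive definite subspace, which is the space of self-dual forms of some Euclidean metric. They are therefore fixed by a copy of $SU(2)$ which acts irreducibly on $\R^4$. The two eigenspaces of $-\JJ_1\JJ_2$ are orthogonal and four-dimensional, and each is an irreducible representation of this group. So the neutral pairing is definite on each, necessarily with opposite signs, and $\langle-\JJ_1\JJ_2\cdot,\cdot\rangle$ is definite. Replacing $e_2$ by $-e_2$ changes the sign of $\JJ_2$ at this point, so one of the two choices is positive.
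\end{proof}

Fix $r$, and let $M = T^4 \times \mathbb H_r \times \mathbb H_r$. Let $\omega_z$ and $\omega_w$ be the hyperbolic area forms of the two half-planes. We choose their signs so that each of the pairs of spinors $(dz,e^{\ii\omega_z})$ and $(e^{\ii\omega_w},dw)$ is generalized K\"ahler. Set
\[
\psi_1 = e^{\Omega_1 + \ii\omega_w} \wedge dz, \qquad \psi_2 = e^{\Omega_2 + \ii\omega_z} \wedge dw.
\]
At each point, this pair defines the direct sum of three linear generalized K\"ahler structures. Since $\Omega_1$ depends holomorphically on $z$ alone, and $\Omega_2$ holomorphically on $w$ alone, both spinors are closed. They therefore define a generalized K\"ahler structure $m_p$ on $M$ for the untwisted Courant bracket. The projection to $\mathbb H_r \times \mathbb H_r$ is a Riemannian submersion with compact fibers onto a complete manifold, so the metric is complete.

\begin{prop} \label{p:circle}
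Let $F$ be admissible for $m_p$, and let $c \in H^2(T^4,\R)$ be the class of its restriction to a fiber. Then $c \in V$ and $|p + c| = r$.
\end{prop}

\begin{proof}
The deformed structure has spinors $e^{\ii F} \wedge \psi_i$. Its bundle $L_1 \cap \ol L_2$ projects onto a rank four subbundle of the rank six bundle $N = \ker dz \cap \ker d\ol w \subset T_\C M$. This subbundle lies in the kernel of the restriction to $N$ of
\[
\Omega_1 - \ol\Omega_2 + \ii(\omega_z + \omega_w) + 2\ii F.
\]
So this restriction has rank at most two. As $N$ contains the tangent spaces of the fibers, $(\Omega_1 - \ol\Omega_2 + 2\ii F)^2$ vanishes on each fiber. The class $c$ is the same for all fibers, because $F$ is closed. Integrating over the fiber gives
\[
\ii\, c \cdot (\Omega_1 - \ol\Omega_2) = c \cdot c \qquad \text{for all } z,w.
\]
By (\ref{f:differences}), the coefficients of $z$, $\ol w$ and $z^2$ give $c \cdot e_1 = c \cdot e_2 = c \cdot \nu = 0$. Thus $c = c' + t\nu$ with $c' \in V$ and $t \in \R$. The constant term then reads
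\[
\ii\, t - 2\,c' \cdot p = c' \cdot c'.
\]
Hence $t = 0$ and $|p + c'| = |p| = r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
Item (1) is Example \ref{e:flat}. For item (2), fix $r > 0$ and a point $p_0$ of the circle $C = \{p \in V \mid |p| = r\}$. For every $p \in C$, the spinors of $m_p$ are those of $m_{p_0}$ multiplied by $e^{\ii(p - p_0)}$. By Lemma \ref{l:integrate}, moving $p$ along $C$ is a canonical deformation, so $p \mapsto m_p$ is a continuous map $C \to \GK(m_{p_0})$. By Lemma \ref{l:integrate} and Proposition \ref{p:circle}, the assignment $F \mapsto p_0 + [F|_{T^4}]$ is a continuous map $\GK(m_{p_0}) \to C$. The composition of these two maps is the identity of $C$, so the circle is a retract of the cone.
\end{proof}

\begin{rmk}
The proof of Proposition \ref{p:circle} applies over any nonempty connected open subset of $\mathbb H_r \times \mathbb H_r$. When $r = 0$ the circle collapses to a point, and we obtain a second obstructed example. Indeed, $f_1$ then has type $(1,1)$ for $J$, because $f_1 \cdot (\Omega_1 - \ol\Omega_2) = 0$. It is not a velocity, since every admissible form is exact on the fibers.
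\end{rmk}

\end{document}
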